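\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subset}
\newcommand{\hdim}{\dim_H}
\newcommand{\ubdim}{\operatorname{\overline{dim}_B}}
\newcommand{\low}{\dim_H^{\iF}}
\newcommand{\up}{\dim_W^{\iF}}
\newcommand{\qF}{q^{\iF}}
\newcommand{\liF}{\liminf\nolimits_{\iF}}

\title[A classification of fractal dimensions]{A classification of the fractal dimensions that obey the product and projection theorems}
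\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the notions of dimension that are $\sigma$-stable, are not increased by Lipschitz maps, give the value $1$ to the unit interval, and obey the classical product inequalities and Marstrand's projection theorem. We prove that they are classified by certain filters of scales. Each such dimension has a unique filter, each of these filters occurs, and the dimensions with a given filter have an explicit least and an explicit greatest member. The two agree on uniformly branching sets. The least one is a supremum of the diameter restricted Hausdorff dimensions of Balka and Keleti.

The filters of the Borel measurable dimensions are exactly the $F_\sigma$ ones. We also find the optimal bounds for the dimension of any given compact set. In particular, the axioms force McMullen's formula for self-affine carpets. On the other hand, continuum many of these dimensions are Borel, are H\"older stable, and inherit from the Hausdorff dimension every lower bound for the dimension of linear images.
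\end{abstract}

\maketitle

\section{Introduction}

Fractal geometry works with many inequivalent notions of dimension. How much of this variety is left once we prescribe the rules that a dimension has to follow? Balka and Keleti \cite{BK2} posed this as an inverse problem, and they recorded a special case due to Fraser.

\begin{problem}[Balka--Keleti, Fraser]\label{p:inverse}
Given a list of properties, describe the dimensions that have all of them. In particular, which lists of natural properties leave only the Hausdorff dimension?
\end{problem}

The published answers that we know of are bounds and counterexamples. By \cite{BK1}, a monotone, $\sigma$-stable and Lipschitz stable dimension with the expected values on self-similar sets lies between the Hausdorff and the packing dimension. In \cite{BK2} continuum many such dimensions are constructed that are also Borel measurable, by allowing only certain diameters in the coverings. It is reported there that S.~Wang combined these to get a H\"older stable example, answering a question of Banaji and Fraser.

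These lists omit two theorems on which much of the use of the Hausdorff dimension rests: the product inequalities and the projection theorem \cite{Mar1,Mar2,Tr}. We show that once they are added, the solutions can be classified. Both theorems relate different ambient spaces, so we work on the family $\iK$ of all non-empty compact subsets of the spaces $\R^n$, $n\ge1$. We write $\pi_V$ for the orthogonal projection onto a subspace $V$ in the Grassmannian $G(n,m)$.

\begin{defi}
We call $D\colon\iK\to[0,\infty)$ a \emph{Marstrand dimension} if it has the following properties:
\begin{enumerate}
\item\label{a:norm} normalization: $D([0,1])=1$,
\item\label{a:mon} monotonicity: $D(A)\le D(B)$ if $A\su B$,
\item\label{a:sigma} $\sigma$-stability: $D(K)=\sup_i D(K_i)$ if $K=\bigcup_{i=1}^\infty K_i$ and $K,K_i\in\iK$,
\item\label{a:lip} Lipschitz stability: $D(f(K))\le D(K)$ if $f\colon K\to\R^m$ is Lipschitz,
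\item\label{a:prod} product inequalities: $D(A)+D(B)\le D(A\times B)\le D(A)+\ubdim B$,
\item\label{a:proj} projection property: if $K\su\R^n$ and $D(K)>m\in\N$, then $D(\pi_VK)=m$ for at least one $V\in G(n,m)$.
\end{enumerate}
\end{defi}

The Hausdorff dimension is an example, see \cite{Fa,Ma}. Property \eqref{a:proj} is a very weak form of the Marstrand--Mattila theorem. We will also consider the full form, and two properties from the questions of Fraser and Banaji:
\begin{enumerate}\setcounter{enumi}{6}
\item\label{a:MM} if $K\su\R^n$ and $m<n$, then $D(\pi_VK)=\min\{m,D(K)\}$ for almost every $V\in G(n,m)$,
\item\label{a:borel} measurability: for each $n$, the function $D$ is Borel on the compact subsets of $\R^n$ with the Hausdorff metric,
\item\label{a:holder} H\"older stability: $D(f(K))\le D(K)/\alpha$ if $0<\alpha\le1$ and $f\colon K\to\R^m$ is $\alpha$-H\"older.
\end{enumerate}

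We let $k\in\N$ stand for the scale $2^{-k}$. For non-empty $E\su\N$ and $s\ge0$ put
\[
\iH^s_E(K)=\inf\Big\{\sum_i2^{-sk_i}: K\su\bigcup_iU_i,\ k_i\in E,\ |U_i|\le2^{-k_i}\Big\},
\]
where the covers are finite or countable and $|U|$ is the diameter of $U$. If $E$ is infinite, then
\[
\dim^EK=\inf\{s>0:\iH^s_E(K)=0\}
\]
is the diameter restricted Hausdorff dimension of \cite{BK2} for the diameter set $\bigcup_{k\in E}[2^{-k},2^{-k+1})$. For $k,L\in\N$ we call $W(k,L)=\N\cap[k/L,k]$ a \emph{window}. By a \emph{filter} we mean a family of infinite subsets of $\N$ that contains the cofinite sets and is closed under supersets and finite intersections.

\begin{defi}
A filter $\iF$ is \emph{thick} if for every $E\in\iF$ there is a $\lambda>1$ such that
\[
\{k:\N\cap[k/L,\lambda k]\su E\}\in\iF\quad\text{for every }L\in\N.
\]
For a thick filter $\iF$ and $K\in\iK$ let
\begin{align*}
\low K&=\sup\{\dim^EK:E\in\iF\},\\
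\qF(K)&=\sup\big\{s\ge0:\{k:\iH^s_{W(k,L)}(K)\ge1\}\in\iF\text{ for every }L\in\N\big\},\\
\up K&=\inf\Big\{\sup_i\qF(K_i):K=\bigcup_{i=1}^\infty K_i,\ K_i\in\iK\Big\}.
\end{align*}
\end{defi}

The cofinite filter is thick. For this filter $\low$ is the Hausdorff dimension, and $\qF$ is the limit as $\theta\to0$ of the lower $\theta$-intermediate dimensions of Falconer, Fraser and Kempton \cite{FFK}.

Let $N_k(K)$ be the least number of sets of diameter at most $2^{-k}$ that cover $K$. We call $K$ \emph{uniform} if it carries a probability measure that gives mass at most $2^{o(k)}/N_k(K)$ to every closed set of diameter at most $2^{-k}$. Ahlfors--David regular compact sets, sets defined by digit restrictions, and their finite products are uniform. We write $\liF a_k=\sup\{s:\{k:a_k>s\}\in\iF\}$. Our main result is the following.

\begin{theorem}\label{t:main}
For every Marstrand dimension $D$ there is a unique thick filter $\iF$, called the filter of $D$, such that
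\begin{equation}\label{e:main}
\low K\le D(K)\le\up K\quad\text{for all }K\in\iK.
\end{equation}
Conversely, for every thick filter $\iF$ both $\low$ and $\up$ are Marstrand dimensions with filter $\iF$, and both satisfy \eqref{a:MM}. If $K$ is uniform, then
\begin{equation}\label{e:uniform}
\low K=\up K=\liF\frac{\log_2N_k(K)}{k}.
\end{equation}
\end{theorem}

Thus the restrictions of Marstrand dimensions to uniform sets correspond bijectively to the thick filters. The axioms do not mention scales, yet on these sets they leave exactly one freedom: to ignore some scales, as in \cite{BK2}. On general compact sets the filter does not determine $D$, see Example~\ref{ex:gap}. There Theorem~\ref{t:main} gives the least and the greatest dimension with a given filter, and we do not describe those strictly in between.

The next theorem adds the properties proposed by Fraser and Banaji. We regard filters as subsets of the Cantor space $\{0,1\}^\N$.

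\begin{theorem}\label{t:borel}
Let $\iF$ be a thick filter.
\begin{enumerate}[(i)]
\item It is the filter of a Borel measurable Marstrand dimension if and only if it is an $F_\sigma$ set. In that case $\low$ has all the properties \eqref{a:norm}--\eqref{a:holder}. There are continuum many such filters.
\item Let $K_1,\dots,K_p\in\iK$ and $0<s_i<\low K_i$. Then there are compact sets $K_i'$, in the same spaces, such that $\hdim K_i'\ge s_i$ and
\[
\low T(K_1\times\dots\times K_p)\ge\hdim T(K_1'\times\dots\times K_p')
\]
for every linear map $T$ on the product space.
\end{enumerate}
\end{theorem}

Part (ii) transfers to $\low$ every theorem that bounds the Hausdorff dimension of projections or sumsets from below in terms of the Hausdorff dimensions of the original sets, with the same bound on the set of exceptional maps. An example is the sharp exceptional set estimate of Ren and Wang \cite{RW}. So no theorem of this kind can single out the Hausdorff dimension when added to \eqref{a:norm}--\eqref{a:holder}. A conclusion about positive measure does so easily, see Remark~\ref{r:measure}.

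Finally we find the optimal bounds for a given set. Call $E\su\N$ \emph{long} if for every $L$ there is a $k\in\N$ with $\N\cap[k,Lk]\su E$.

\begin{theorem}\label{t:bounds}
\begin{enumerate}[(i)]
\item For every thick filter $\iF$ and every countable $\iA\su\iK$ there is a long set $E$ such that $\up K=\dim^EK$ for all $K\in\iA$. In particular, on any countable family of uniform sets a Marstrand dimension agrees with a single diameter restricted Hausdorff dimension.
\item For every $K\in\iK$, as $D$ ranges over the Marstrand dimensions,
\[
\min_DD(K)=\hdim K\quad\text{and}\quad\sup_DD(K)=\sup\{\dim^EK:E\text{ is long}\}.
\]
The same holds if $D$ is required to satisfy all of \eqref{a:norm}--\eqref{a:holder}.
\end{enumerate}
\end{theorem}

\begin{cor}\label{c:carpet}
If the upper $\theta$-intermediate dimensions of $K\in\iK$ tend to $\hdim K$ as $\theta\to0$, then $D(K)=\hdim K$ for every Marstrand dimension $D$. In particular, on Bedford--McMullen carpets every Marstrand dimension is given by McMullen's formula \cite{Mc} for the Hausdorff dimension.
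\end{cor}

The filter of $D$ is read off from the sets $P\su\R^m$ with $D(P)=m$: it consists of the scales at which such a set is almost as large as a cube. The projection property turns any set, after multiplication by a Cantor set, into one of these, which gives the upper bound. For the lower bound we take a high Cartesian power of $P$. This magnifies a small deficiency of $P$ so much that the scales outside the filter no longer matter.

We use several earlier ideas. Our main tool is the theorem on Lipschitz images from \cite{BK1}, which rests on \cite{KMZ,MN}. The link between projections of full box dimension and intermediate dimensions near $\theta=0$ is due to Burrell, Falconer and Fraser \cite{BFF}, and $\sigma$-stable modifications of intermediate dimensions appear in \cite{DS}. Packing-type measures along sets of scales were used for products by Zindulka \cite{Z}. The constructions in Theorem~\ref{t:bounds}(i) and Example~\ref{ex:gap} adapt those of \cite[Section~4]{BK2}.

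\subsection*{Structure of the paper}
Section~\ref{s:prel} collects the tools. In Section~\ref{s:filter} we construct the filter of a dimension. In Section~\ref{s:converse} we prove the converse, which completes Theorem~\ref{t:main}, and also Theorem~\ref{t:borel}(ii). Section~\ref{s:borel} treats measurability, and Section~\ref{s:bounds} the optimal bounds.

\section{Preliminaries}\label{s:prel}

\subsection{Notation}
We write $\N=\{1,2,\dots\}$, and logarithms have base $2$. Distances in $\R^n$ are measured in the maximum norm; none of our dimensions depends on this choice. The letter $c$ denotes a positive constant that may change from line to line but never depends on scales or covers.

For $M\in\N$, a subset of $\R^n$ of diameter at most $Mr$ is a union of $M^n$ sets of diameter at most $r$. For compact $A\su\R^n$, compact $B$ and $j\le k$ we have
\begin{equation}\label{e:N}
N_k(A\times B)\le N_k(A)N_k(B),\qquad N_k(A)\le2^{n(k-j)}N_j(A),\qquad N_k(A)\le c2^{nk}.
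\end{equation}

For each $t>0$ we fix a set $C_t\in\iK$ with $N_k(C_t)\le c2^{tk}$ and a probability measure $\nu_t$ on it with $\nu_t(U)\le c|U|^t$. A Cartesian power of a central Cantor set will do. Thus $\hdim C_t=\ubdim C_t=t$.

For $S\su\N$ let
\[
A_S=\Big\{\sum_{i\in S}x_i2^{-i}:x_i\in\{0,1\}\Big\},\qquad M_S(k)=\frac{\#(S\cap[1,k])}{k}.
\]
We have $N_k(A_S)\le2^{kM_S(k)}$. Choosing the digits by fair coin tosses defines the \emph{natural measure} on $A_S$. It gives mass at most $3\cdot2^{-kM_S(k)}$ to sets of diameter at most $2^{-k}$. Hence $A_S$ is uniform and $\log N_k(A_S)=kM_S(k)+O(1)$.

\subsection{Restricted contents}
The content $\iH^s_E$ is monotone and countably subadditive, and it does not increase when $s$ or $E$ grows. So $\dim^E$ is monotone and $\sigma$-stable.

A probability measure $\mu$ is \emph{$(s,E,a)$-Frostman} if $\mu(U)\le a2^{-sk}$ whenever $k\in E$ and $U$ is closed with $|U|\le2^{-k}$. We recall the usual proof of Frostman's lemma, since we need it for arbitrary $E$.

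\begin{lemma}\label{l:frostman}
Let $K\su\R^n$ be compact. If $K$ carries an $(s,E,a)$-Frostman measure, then $\iH^s_E(K)\ge1/a$. If $\iH^s_E(K)\ge h>0$, then $K$ carries an $(s,E,3^n/h)$-Frostman measure, which can be chosen finitely supported if $E$ is finite.
\end{lemma}

\begin{proof}
The first claim follows by summing over the closures of the sets in a cover.

For the second, suppose first that $E$ is finite, with largest element $k_0$. In each half-open dyadic cube of side $2^{-k_0}$ that meets $K$, put mass $2^{-sk_0}$ on one point of $K$. Go through $k\in E$ in decreasing order, and rescale the measure on each dyadic cube of side $2^{-k}$ whose mass exceeds $2^{-sk}$ so that its mass becomes $2^{-sk}$. At the end, each point of $K$ lies in a dyadic cube of side $2^{-k}$ and mass exactly $2^{-sk}$ for some $k\in E$. The maximal such cubes are disjoint, so the total mass is at least $h$. Normalize the measure. A set of diameter at most $2^{-k}$ lies in an open set that meets at most $3^n$ dyadic cubes of side $2^{-k}$, which gives the bound.

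For infinite $E$, apply this to $E\cap[1,j]$ and take a weak accumulation point as $j\to\infty$. The bound for open sets passes to the limit.
\end{proof}

\begin{lemma}\label{l:content}
Let $A\su\R^n$ and $B\su\R^m$ be compact, and let $s,t\ge0$.
\begin{enumerate}[(i)]
\item If $f$ is Lipschitz, then $\iH^s_E(f(A))\le c\,\iH^s_E(A)$, where $c$ does not depend on $E$.
\item If $N_k(B)\le b2^{tk}$ for all $k\in E$, then $\iH^{s+t}_E(A\times B)\le b\,\iH^s_E(A)$.
\item $\iH^{s+t}_E(A\times B)\ge3^{-n-m}\,\iH^s_E(A)\,\iH^t_E(B)$.
\item If $0\le s'\le s$, then $\iH^{s'}_{W(k,L)}(A)\ge2^{(s-s')k/L}\,\iH^s_{W(k,L)}(A)$.
\item $N_k(A)\le2^{nk}\,\iH^n_{W(k,L)}(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cover $\{U_i\}$ of $A$ with levels $k_i$. For (i), split each $f(U_i\cap A)$ into boundedly many sets of diameter at most $2^{-k_i}$. For (ii), split $U_i\times B$ into $N_{k_i}(B)$ such sets. For (iv), use $k_i\ge k/L$. For (v), split $U_i$ into $2^{n(k-k_i)}$ sets of diameter at most $2^{-k}$. Part (iii) follows from Lemma~\ref{l:frostman} by taking a product measure.
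\end{proof}

By (iv), the threshold $1$ in the definition of $\qF$ is unimportant:
\begin{equation}\label{e:slack}
\parbox{0.8\linewidth}{if for each $L$ we have $\iH^s_{W(k,L)}(K)\ge2^{-o(k)}$ along some member of $\iF$, then $\qF(K)\ge s$.}
\end{equation}

\subsection{Lipschitz images}
The following is \cite[Theorem~1.5]{BK1}.

\begin{theorem}[Balka--Keleti]\label{t:BK}
If $A$ and $B$ are compact metric spaces and $\hdim A>\ubdim B$, then $B$ is a Lipschitz image of a compact subset of $A$.
\end{theorem}

A change of metric gives a version that compares two sets scale by scale.

\begin{lemma}\label{l:compare}
Let $0<\eps<a\le b$. Let $g\colon\R\to\R$ satisfy $g(0)=0$ and $a(v-u)\le g(v)-g(u)\le b(v-u)$ for all $u\le v$. Let $A,B\in\iK$, and let $\mu$ be a probability measure on $A$. Suppose that for all $k\in\N$,
\[
\mu(U)\le c2^{-g(k)}\ \text{ for all closed $U$ with }|U|\le2^{-k},\qquad N_k(B)\le c2^{g(k)-\eps k}.
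\]
Then $B$ is a Lipschitz image of a compact subset of $A$.
\end{lemma}

\begin{proof}
Let $\omega(r)=2^{-g(-\log r)/b}$ and $\omega(0)=0$. Then $\omega$ is continuous and increasing, and $\omega(r)/r$ is non-increasing. So $\omega$ is subadditive, and $\rho(x,y)=\omega(|x-y|)$ is a metric inducing the usual topology. Note that $\omega(r/2)\ge\omega(r)/2$.

Since $2^{-g(k)}=\omega(2^{-k})^b$, we have $\mu(U)\le c\,\omega(|U|)^b$ for all small closed $U$. Hence $\hdim(A,\rho)\ge b$. Since $g(k)\le bk$, we have $N_k(B)\le c\,\omega(2^{-k})^{-(b-\eps)}$. Hence $\ubdim(B,\rho)\le b-\eps$.

Theorem~\ref{t:BK} gives a map $\varphi$ from a compact subset of $A$ onto $B$ and an $M\ge1$ with $\omega(|\varphi(x)-\varphi(y)|)\le M\omega(|x-y|)$. For $\tau\ge1$ we have $\omega(\tau r)\ge\tau^{a/b}\omega(r)$. Therefore $|\varphi(x)-\varphi(y)|\le M^{b/a}|x-y|$.
\end{proof}

\subsection{The dimensions of a thick filter}
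Fix a thick filter $\iF$. A \emph{portion} of $K$ is the closure of $K\cap O$, where $O$ is an open set meeting $K$. The next lemma is the standard Baire category description of a $\sigma$-stable modification.

\begin{lemma}\label{l:baire}
If $\qF\ge s$ on every portion of $Y\in\iK$, then $\up Y\ge s$. If $\up K>s$, then $K$ has a non-empty compact subset $Y$ such that $\qF>s$ on every portion of $Y$.
\end{lemma}

\begin{proof}
In any countable cover of $Y$ by compact sets, some member contains a portion. This proves the first claim.

Call a set small if it is covered by countably many compact sets with $\qF\le s$. Remove from $K$ every open set $O$ for which $K\cap O$ is small, and let $Y$ be what remains. By the Lindel\"of property $K\setminus Y$ is small, so $Y\ne\emptyset$. If $O$ meets $Y$ and $\qF(\overline{Y\cap O})\le s$, then $K\cap O$ is small, a contradiction.
\end{proof}

\begin{lemma}\label{l:order}
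For every $K\in\iK$,
\[
\hdim K\le\low K\le\up K\le\qF(K)\le\liF\frac{\log N_k(K)}{k}\le\ubdim K.
\]
If $K$ is uniform, then \eqref{e:uniform} holds. In particular $\low A_S=\up A_S=\liF M_S(k)$.
\end{lemma}

\begin{proof}
Let $E\in\iF$ and $0<s<\dim^EK$. For each $L$ the set $\{k:W(k,L)\su E\}$ belongs to $\iF$, and on it $\iH^s_{W(k,L)}(K)\ge\iH^s_E(K)>0$. By \eqref{e:slack} we get $\low\le\qF$. As $\low$ is $\sigma$-stable, $\low\le\up$. The fourth inequality follows from $\iH^s_{W(k,1)}(K)=2^{-sk}N_k(K)$, and the others are clear.

Let $K$ be uniform and $0<s<s'<\liF k^{-1}\log N_k(K)$. Then $E=\{k:N_k(K)>2^{s'k}\}\in\iF$, and the measure in the definition of uniformity is $(s,E,a)$-Frostman for some $a$. So $\low K\ge s$.
\end{proof}

The values on the sets $A_S$ determine the filter. For $E\su\N$ and $\lambda>1$ let
\[
S(E,\lambda)=\{i\in\N:\N\cap[i,\lambda i]\su E\}.
\]

\begin{lemma}\label{l:recover}
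A set $E\su\N$ belongs to $\iF$ if and only if $\liF M_{S(E,\lambda)}(k)>1/\lambda$ for some rational $\lambda>1$.
\end{lemma}

\begin{proof}
Let $E\in\iF$, and take $\lambda$ from the definition of thickness. Decreasing it, we may assume that it is rational. If $\N\cap[k/L,\lambda k]\su E$, then $W(k,L)\su S(E,\lambda)$, so $M_{S(E,\lambda)}(k)\ge1-1/L$. Hence $\liF M_{S(E,\lambda)}(k)=1$.

Conversely, if $k\notin E$, then $S(E,\lambda)$ misses $[k/\lambda,k]$, so $M_{S(E,\lambda)}(k)\le1/\lambda$. Thus $E$ contains $\{k:M_{S(E,\lambda)}(k)>1/\lambda\}$, which belongs to $\iF$ by assumption.
\end{proof}

\section{The filter of a dimension}\label{s:filter}

In this section $D$ satisfies \eqref{a:norm}, \eqref{a:mon}, \eqref{a:lip} and \eqref{a:prod}. The other two properties are used only in Proposition~\ref{p:upper}.

The square of a singleton $\{p\}$ is a singleton, so $2D(\{p\})\le D(\{p\})$ and $D(\{p\})=0$. Since $K$ is isometric to $\{p\}\times K$, property \eqref{a:prod} gives
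\begin{equation}\label{e:box}
D(K)\le\ubdim K.
\end{equation}

Call a compact set $P\su\R^m$ \emph{full} if $D(P)=m$. The unit interval is full, and by \eqref{a:prod} and \eqref{e:box} a product of full sets is full. For a full $P\su\R^m$ and $0<\eta<1$ let
\[
G(P,\eta)=\{k\in\N:N_k(P)\ge2^{(m-\eta)k}\}.
\]
Let $\iF$ be the family of those $E\su\N$ for which $G(P,\eta)\setminus E$ is finite for some such $P$ and $\eta$.

\begin{lemma}
The family $\iF$ is a thick filter.
\end{lemma}

\begin{proof}
Each $G(P,\eta)$ is infinite by \eqref{e:box}. If $P$ and $P'$ are full, then by \eqref{e:N} all large elements of $G(P\times P',\eta/2)$ belong to $G(P,\eta)\cap G(P',\eta)$. So $\iF$ is a filter.

Suppose that $G(P,\eta)\setminus E$ is finite, where $P\su\R^m$. Choose $\lambda>1$ with $m/\lambda\ge m-\eta/2$. Given $L$, let $\eta'=\eta/(2L)$ and $k\in G(P,\eta')$. If $k/L\le j\le k$, then \eqref{e:N} gives
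\[
N_j(P)\ge2^{-m(k-j)}N_k(P)\ge2^{mj-\eta'k}\ge2^{(m-\eta)j}.
\]
If $k\le j\le\lambda k$, then
\[
N_j(P)\ge N_k(P)\ge2^{(m-\eta')j/\lambda}\ge2^{(m-\eta)j}.
\]
Hence $\N\cap[k/L,\lambda k]\su E$ for all large $k\in G(P,\eta')$.
\end{proof}

\begin{prop}\label{p:lower}
We have $D(K)\ge\low K$ for every $K\in\iK$. In particular $D(K)\ge\hdim K$.
\end{prop}

\begin{proof}
Let $K\su\R^n$, $E\in\iF$, $0<s<\dim^EK$ and $\eps>0$. It is enough to show that $D(K)\ge s-\eps$.

Take a full $P\su\R^m$ and an $\eta$ such that $G(P,\eta)\setminus E$ is finite. Choose an integer $p$ with $p\eta>s$, and put
\[
t=pm-s+\eps>\eps.
\]
We will map a compact subset of $K\times C_t$ onto $P^p$.

By Lemma~\ref{l:frostman}, $K$ carries an $(s,E,a)$-Frostman measure $\mu$ for some $a$. For integers $k\ge0$ let
\[
f(k)=-\log\sup\{\mu(U):U\text{ is closed},\ |U|\le2^{-k}\}.
\]
Then $0\le f(k)\le f(k+1)\le f(k)+n$, and $f(k)\ge sk-\log a$ for $k\in E$. Put $g(k)=f(k)-f(0)+tk$. Extend $g$ linearly between consecutive integers, and by $g(u)=tu$ for $u<0$. All slopes of $g$ lie in $[t,t+n]$, and $(\mu\times\nu_t)(U)\le c2^{-g(k)}$ whenever $U$ is closed and $|U|\le2^{-k}$.

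If $k\in E$, then $g(k)-\eps k\ge pmk-c$, while $N_k(P^p)\le c2^{pmk}$. If $k\notin E$ is large, then $k\notin G(P,\eta)$, so
\[
N_k(P^p)\le2^{p(m-\eta)k}\le2^{(pm-s)k}=2^{(t-\eps)k}\le2^{g(k)-\eps k}.
\]
Thus $N_k(P^p)\le c2^{g(k)-\eps k}$ for all $k$. By Lemma~\ref{l:compare}, the full set $P^p$ is a Lipschitz image of a compact subset of $K\times C_t$. Properties \eqref{a:mon}, \eqref{a:lip} and \eqref{a:prod} now give
\[
pm=D(P^p)\le D(K\times C_t)\le D(K)+t=D(K)+pm-s+\eps.\qedhere
\]
\end{proof}

\begin{prop}\label{p:upper}
If $D$ is a Marstrand dimension, then $D(K)\le\up K$ for every $K\in\iK$.
\end{prop}

\begin{proof}
By $\sigma$-stability it suffices to prove that $D\le\qF$. Let $0<s'<s<D(K)$. Choose an integer $m>s$ and put $t=m-s$. By Proposition~\ref{p:lower} we have $D(C_t)\ge t$, so $D(K\times C_t)>m$. By \eqref{a:proj} and \eqref{a:lip} there is a linear map $T$ into $\R^m$ such that $P=T(K\times C_t)$ is full.

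Given $L$, choose $0<\eta<\min\{1,(s-s')/L\}$. Let $k\in G(P,\eta)$ and $W=W(k,L)$. Parts (v), (i) and (ii) of Lemma~\ref{l:content} give, in this order,
\[
2^{-\eta k}\le2^{-mk}N_k(P)\le\iH^m_W(P)\le c\,\iH^m_W(K\times C_t)\le c\,\iH^s_W(K).
\]
By Lemma~\ref{l:content}(iv) we get $\iH^{s'}_W(K)\ge1$ for all large $k\in G(P,\eta)$. These $k$ form a member of $\iF$. As $L$ was arbitrary, $\qF(K)\ge s'$.
\end{proof}

\section{Every thick filter occurs}\label{s:converse}

In this section $\iF$ is an arbitrary thick filter.

\subsection{The least dimension}
We first show that the scales ignored by $\low$ can be filled in by adding a set that is negligible along $\iF$.

\begin{proof}[Proof of Theorem~\ref{t:borel}(ii)]
Let $K_i\su\R^{n_i}$. Since $\iF$ is closed under intersections, there is an $E\in\iF$ with $\iH^{s_i}_E(K_i)>0$ for all $i$. Put
\[
K_i'=K_i+(A_{\N\setminus E})^{n_i}.
\]

We first prove that $\hdim K_i'\ge s_i$, dropping the index $i$. Note that $s\le n$. Let $\mu$ be an $(s,E,a)$-Frostman measure on $K$ with $a\ge1$, and let $\nu$ be the $n$th power of the natural measure on $A_{\N\setminus E}$. Given $k$, let $j$ be the largest element of $E\cup\{0\}$ with $j\le k$. The digits $j+1,\dots,k$ are all free in $A_{\N\setminus E}$. Hence $\nu=\nu'*\nu''$, where $\nu''$ is a probability measure and $\nu'$ is the uniform distribution on
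\[
\Gamma=2^{-k}\{0,1,\dots,2^{k-j}-1\}^n.
\]
Let $U$ be closed with $|U|\le2^{-k}$. Each point lies in at most $2^n$ of the sets $U-\gamma$ with $\gamma\in\Gamma$, and their union has diameter at most $2^{-j}$. Therefore
\[
(\mu*\nu')(U)\le2^{-n(k-j)}\cdot2^n\cdot a2^{-sj}\le2^na2^{-sk}.
\]
Convolution with $\nu''$ preserves this bound. As $\mu*\nu$ is carried by $K'$, we get $\hdim K'\ge s$.

Now let $X=T(K_1\times\dots\times K_p)$, $d=n_1+\dots+n_p$ and $B=(A_{\N\setminus E})^d$. The set $T(K_1'\times\dots\times K_p')=X+T(B)$ is a Lipschitz image of $X\times B$. For $L\in\N$ the set $E'=\{k:W(k,L)\su E\}$ belongs to $\iF$, and $N_k(B)\le2^{dk/L}$ for $k\in E'$. By Lemma~\ref{l:content}(ii),
\[
\hdim(X\times B)\le\dim^{E'}(X\times B)\le\dim^{E'}X+\frac dL\le\low X+\frac dL.
\]
Letting $L\to\infty$ completes the proof.
\end{proof}

\begin{prop}\label{p:low}
The function $\low$ satisfies \eqref{a:norm}--\eqref{a:MM} and \eqref{a:holder}.
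\end{prop}

\begin{proof}
By Lemma~\ref{l:content}, each $\dim^E$ satisfies \eqref{a:norm}--\eqref{a:prod}. These properties pass to the supremum over $E\in\iF$. For the first product inequality we use that $\iF$ is closed under intersections and that shrinking $E$ does not decrease $\dim^E$.

In \eqref{a:MM} the inequality `$\le$' holds for every $V$ by \eqref{a:lip} and Lemma~\ref{l:order}. For the reverse inequality let $0<s<\low K$, and take $K'$ from Theorem~\ref{t:borel}(ii). The Marstrand--Mattila theorem \cite[Chapter~9]{Ma} gives
\[
\low\pi_VK\ge\hdim\pi_VK'\ge\min\{m,s\}\quad\text{for almost every }V.
\]
Letting $s\to\low K$ along a sequence proves \eqref{a:MM}, and hence \eqref{a:proj}.

Let $f$ be $\alpha$-H\"older and $E\in\iF$. Choose an integer $L\ge2/\alpha$, and let $E'=\{k\ge L:W(k,L)\su E\}\in\iF$. If $k\in E'$, then $j=\lfloor\alpha k\rfloor$ lies in $W(k,L)\su E$. The image of a subset of $K$ of diameter at most $2^{-k}$ is a union of boundedly many sets of diameter at most $2^{-j}$. So $\iH^{s/\alpha}_E(f(K))\le c\,\iH^s_{E'}(K)$, and \eqref{a:holder} follows.
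\end{proof}

\subsection{The greatest dimension}
The next lemma is proved by the usual energy method. For the cofinite filter it is a consequence of the results of \cite{BFF}.

\begin{lemma}\label{l:qproj}
Let $K\su\R^n$ be compact and $1\le m<n$. Then $\qF(\pi_VK)\ge\min\{m,\qF(K)\}$ for almost every $V\in G(n,m)$.
\end{lemma}

\begin{proof}
Fix $0<s<\min\{m,\qF(K)\}$ and $L\in\N$. Choose $M\in\N$ with $m(1-1/M)\ge s$. The set $E=\{k:\iH^s_{W(k,LM)}(K)\ge1\}$ belongs to $\iF$. For $k\in E$ let $\mu_k$ be an $(s,W(k,LM),3^n)$-Frostman measure on $K$. For $i\in W(k,L)$ put
\[
I_{k,i}(V)=(\mu_k\times\mu_k)\{(x,y):|\pi_V(x-y)|\le2^{-i}\}.
\]
The invariant probability measure $\gamma$ on $G(n,m)$ satisfies $\gamma\{V:|\pi_Vz|\le r\}\le c(r/|z|)^m$, see \cite[Lemma~3.11]{Ma}. Let $j_0=\lceil k/(LM)\rceil$, so $j_0\le i$ and $j_0\le i/M+1$. Split the pairs $(x,y)$ into those with $|x-y|\le2^{-i}$, those with $2^{-j-1}<|x-y|\le2^{-j}$ for some $j_0\le j<i$, and the rest. This gives
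\[
\int I_{k,i}\,d\gamma\le c\Big(2^{-si}+\sum_{j=j_0}^{i-1}2^{-sj}2^{-m(i-j)}+2^{-m(i-j_0)}\Big)\le c2^{-si}.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost every $V$ satisfies
\[
I_{k,i}(V)\le k^32^{-si}\quad\text{for all large $k\in E$ and all }i\in W(k,L).
\]

Fix such $V$ and $k$, and consider a cover of $\pi_VK$ with levels in $W(k,L)$. We may assume that its members are disjoint Borel sets. For some $i$, the members of level $i$ have total mass at least $1/k$ under the projection of $\mu_k$. The sum of the squares of their masses is at most $I_{k,i}(V)$. By the Cauchy--Schwarz inequality there are at least $k^{-5}2^{si}$ of them. Hence $\iH^s_{W(k,L)}(\pi_VK)\ge k^{-5}$.

For almost every $V$ this conclusion holds for all $L$ and all rational $s$ as above. Now apply \eqref{e:slack}.
\end{proof}

\begin{prop}\label{p:up}
The function $\up$ satisfies \eqref{a:norm}--\eqref{a:MM}.
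\end{prop}

\begin{proof}
Lemma~\ref{l:order} gives \eqref{a:norm}. By parts (i)--(iii) of Lemma~\ref{l:content} and \eqref{e:slack}, the function $\qF$ satisfies \eqref{a:mon}, \eqref{a:lip} and \eqref{a:prod}. From the definition, $\up$ then satisfies \eqref{a:mon}, \eqref{a:sigma}, \eqref{a:lip} and the second product inequality.

Let $s<\up A$ and $t<\up B$, and take $Y\su A$ and $Y'\su B$ from Lemma~\ref{l:baire}. Every portion of $Y\times Y'$ contains the product of a portion of $Y$ and a portion of $Y'$, so $\qF\ge s+t$ on it. By Lemma~\ref{l:baire} we get $\up(A\times B)\ge s+t$.

Finally, let $s<\up K$, and take $Y\su K$ from Lemma~\ref{l:baire}. Apply Lemma~\ref{l:qproj} to the countably many portions of $Y$ cut out by rational open cubes. Every portion of $\pi_VY$ contains the projection of one of these. Hence $\up\pi_VK\ge\min\{m,s\}$ for almost every $V$. The upper bound in \eqref{a:MM} follows from \eqref{a:lip} and Lemma~\ref{l:order}.
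\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Section~\ref{s:filter} gives a thick filter satisfying \eqref{e:main}. For any such filter, Lemma~\ref{l:order} gives $D(A_S)=\liF M_S(k)$ for all $S$, so the filter is unique by Lemma~\ref{l:recover}. The converse follows from Propositions~\ref{p:low} and~\ref{p:up}, and the remaining claims from Lemma~\ref{l:order}.
\end{proof}

\section{Measurability}\label{s:borel}

We use the theorem of Kechris, Louveau and Woodin \cite{KLW}, see also \cite[Theorem~33.3]{Kec}, in the following form. If a Borel family of compact subsets of $[0,1]$ is closed under taking compact subsets and under those countable unions that are compact, then it is a $G_\delta$ set.

We also need a supply of filters. For a long set $E$ and $L\in\N$ let
\[
E_L=\{k\ge L:\N\cap[k/L,Lk]\su E\}.
\]
These sets are non-empty and decrease with $L$. Let $\iF_E$ be the family of sets that contain some $E_L$. This is a filter, it contains $E=E_1$, and it is an $F_\sigma$ set. It is thick with $\lambda=2$, because $\N\cap[k/L',2k]\su E_L$ for all $k\in E_{2LL'}$.

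\begin{proof}[Proof of Theorem~\ref{t:borel}(i)]
Let $D$ be a Borel measurable Marstrand dimension with filter $\iF$. By Lemmas~\ref{l:order} and~\ref{l:recover},
\[
\iF=\bigcup_{\lambda\in\mathbb{Q},\ \lambda>1}\{E\su\N:D(A_{S(E,\lambda)})>1/\lambda\}.
\]
The map $E\mapsto A_{S(E,\lambda)}$ is continuous. The compact sets $K\su[0,1]$ with $D(K)\le1/\lambda$, together with the empty set, form a $G_\delta$ set by the theorem just quoted. So $\iF$ is $F_\sigma$.

Conversely, let $\iF=\bigcup_j\iF_j$ with each $\iF_j$ compact. On subsets of $\R^n$, define $\widetilde\iH^s_E$ like $\iH^s_E$ but with covers by open sets. Then $\iH^s_E\le\widetilde\iH^s_E\le2^n\iH^s_E$. A finite open cover of $K$ uses finitely many levels and also covers all nearby compact sets. Thus $(E,K)\mapsto\widetilde\iH^s_E(K)$ is upper semicontinuous. As $\iF_j$ is compact, the set
\[
\{K:\widetilde\iH^s_E(K)\ge1/l\text{ for some }E\in\iF_j\}
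\]
is closed. For $t\ge0$, the set $\{K:\low K>t\}$ is the union of these over $j,l\in\N$ and rational $s>t$. So $\low$ is Borel, and Proposition~\ref{p:low} gives the other properties.

For infinite $J\su\N$ consider the long set
\[
E(J)=\N\cap\bigcup_{j\in J}[(2j)!,\,j\cdot(2j)!].
\]
The intervals here are disjoint, and every member of $\iF_{E(J)}$ meets the $j$th one for all large $j\in J$. So if $J\setminus J'$ is infinite, then $E(J')$ belongs to $\iF_{E(J')}$ but not to $\iF_{E(J)}$. This gives continuum many thick $F_\sigma$ filters.
\end{proof}

\section{Optimal bounds}\label{s:bounds}

\begin{proof}[Proof of Theorem~\ref{t:bounds}]
(i) We may assume that $\iA\neq\emptyset$. We make two lists.

For each $K\in\iA$ and each rational $0<s<\up K$, choose $Y\su K$ by Lemma~\ref{l:baire}. List these pairs as $(Y_l,s_l)$, $l=1,2,\dots$. If there are none, we simply omit the conditions involving them below.

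For each $K\in\iA$ and each rational $t>\up K$, write $K$ as a countable union of compact sets $Z$ with $\qF(Z)<t$. List all these pairs as $(Z_j,t_j)$, $j\in\N$, so that each occurs infinitely often.

Consider a pair $(Z,t)$ from the second list, and choose $\qF(Z)<t'<t$. For some $L_0$ the set $\{k:\iH^{t'}_{W(k,L_0)}(Z)\ge1\}$ is not in $\iF$, so its complement meets every member of $\iF$. For $k$ in this complement and $L\ge L_0$, Lemma~\ref{l:content}(iv) gives
\begin{equation}\label{e:cheap}
\iH^t_{W(k,L)}(Z)\le\iH^t_{W(k,L_0)}(Z)\le2^{-(t-t')k/L_0}.
\end{equation}

We now construct windows $W_j=W(k_j,L_j)$ and, for $l\le j$, finitely supported probability measures $\mu_{l,j}$ on $Y_l$. Put $k_0=0$. At step $j$, let $\mu_{j,j-1}$ be a point mass in $Y_j$. For $l\le j$ and each atom $x$ of $\mu_{l,j-1}$, let $Y_{l,x}$ be the portion of $Y_l$ cut out by the open ball of radius $2^{-k_{j-1}}$ about $x$. There are finitely many of these, and $\qF(Y_{l,x})>s_l$. Choose $L_j\ge2j$ at least as large as the number $L_0$ belonging to $(Z_j,t_j)$. Since $\iF$ is a filter, \eqref{e:cheap} lets us choose $k_j>\max\{k_{j-1},L_j\}$ such that
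\[
\iH^{t_j}_{W_j}(Z_j)<1/j\qquad\text{and}\qquad\iH^{s_l}_{W_j}(Y_{l,x})\ge1\ \text{ for all these $l$ and $x$}.
\]
Let $Y_l\su\R^n$, where $n$ depends on $l$. Spread the mass of each atom $x$ according to a finitely supported $(s_l,W_j,3^n)$-Frostman measure on $Y_{l,x}$. The resulting measure $\mu_{l,j}$ is also $(s_l,W_j,3^n)$-Frostman.

Let $E=\bigcup_jW_j$. This set is long, since $W_j\supset\N\cap[k,jk]$ for $k=\lceil k_j/(2j)\rceil$. Every pair $(Z,t)$ of the second list satisfies $\iH^t_E(Z)=0$. By $\sigma$-stability, $\dim^EK\le\up K$ for all $K\in\iA$.

Fix $l$, and let $\mu_l$ be a weak accumulation point of $(\mu_{l,j})_j$. After step $j\ge l$, mass is moved by a total distance of at most $2^{1-k_j}$. Let $i\in W_j$, and let $U$ be closed with $|U|\le2^{-i}$. Then $\mu_l(U)$ is at most the $\mu_{l,j}$-measure of the closed $3\cdot2^{-i}$-neighborhood of $U$, so $\mu_l(U)\le21^n2^{-s_li}$. This covers all but finitely many $i\in E$. So $\mu_l$ is $(s_l,E,a)$-Frostman for some $a$, and $\dim^EY_l\ge s_l$. Hence $\dim^EK\ge\up K$ for all $K\in\iA$.

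The last sentence of (i) now follows from Theorem~\ref{t:main}.

(ii) The Hausdorff dimension satisfies \eqref{a:norm}--\eqref{a:holder}, and it is a lower bound by Proposition~\ref{p:lower}. By \eqref{e:main} and (i), for every Marstrand dimension $D$ there is a long $E$ with $D(K)\le\dim^EK$. Conversely, if $E$ is long, then $\dim_H^{\iF_E}$ satisfies \eqref{a:norm}--\eqref{a:holder} by Theorem~\ref{t:borel}(i), and $\dim_H^{\iF_E}K\ge\dim^EK$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:carpet}]
Let $K\su\R^n$ and $s>\hdim K$. By assumption there is an $L\in\N$ such that the upper $(1/L)$-intermediate dimension of $K$ is less than $s$. By the definition in \cite{FFK}, for all large $k$ there is then a cover $\{U_i\}$ of $K$ with $2^{-k}\le|U_i|\le2^{-k/L}$ and $\sum_i|U_i|^s<2^{-n}$. Put $k_i=\lceil-\log|U_i|\rceil\in W(k,L)$, and split $U_i$ into $2^n$ sets of diameter at most $2^{-k_i}$. This shows that $\iH^s_{W(k,L)}(K)<1$ for all large $k$. So $\qF(K)\le s$ for every thick filter, and the claim follows from Theorem~\ref{t:main} and Lemma~\ref{l:order}. Bedford--McMullen carpets satisfy the assumption by \cite[Section~4]{FFK}.
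\end{proof}

\begin{remark}
The projection property cannot be dropped here. Every $\dim^E$ satisfies \eqref{a:norm}--\eqref{a:prod}, and on a Bedford--McMullen carpet the supremum of these dimensions is the box dimension, see \cite[Section~4]{BK2}. This exceeds the Hausdorff dimension when the fibers are non-uniform.
\end{remark}

The two bounds in \eqref{e:main} can be far apart, already for the cofinite filter.

\begin{example}\label{ex:gap}
There is a compact $K\su[0,1]$ such that $\hdim K=0$ and $\up K=1$ for every thick filter $\iF$.

List the non-empty finite $0$--$1$ words as $w_1,w_2,\dots$ in order of non-decreasing length, so $w_j$ has length at most $j$. Let $\Sigma$ be the compact set of those $x\in\{0,1\}^\N$ that satisfy the following for every $j$: if $w_j$ is a prefix of $x$, then $x_i=0$ for $j!<i\le(j+1)!$. Let $K$ be the image of $\Sigma$ under $x\mapsto\sum_ix_i2^{-i}$.

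The points coming from sequences with prefix $w_j$ are covered by $2^{j!}$ intervals of length $2^{-(j+1)!}$. Every point of $K$ is of this kind for infinitely many $j$. Hence $\hdim K=0$.

Call $j\ge4$ \emph{free} for $x\in\Sigma$ if neither $w_{j-1}$ nor $w_j$ is a prefix of $x$. In that case $\Sigma$ contains every sequence that agrees with $x$ up to position $(j-1)!$ and vanishes after position $(j+1)!$. Each $x$ has infinitely many free indices, so $\Sigma$ has no isolated points.

A portion $Y$ of $K$ contains the image of a non-empty relatively open cylinder of $\Sigma$. Fix three distinct sequences in this cylinder. A long enough word is a prefix of at most one of them, so every large $j$ is free for one of them. Thus for large $j$ and $j!\le k\le(j+1)!$, the set $Y$ contains $2^{k-(j-1)!}$ points of $2^{-k}\mathbb{Z}$. So $N_k(Y)\ge2^{k-o(k)}$. By Lemma~\ref{l:content}(v) and \eqref{e:slack} we get $\qF(Y)=1$, and Lemma~\ref{l:baire} gives $\up K=1$.
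\end{example}

We close by noting what kind of property removes the ambiguity.

\begin{remark}\label{r:measure}
Suppose that $D$ satisfies \eqref{a:norm}, \eqref{a:mon}, \eqref{a:lip} and \eqref{a:prod}, and also the other half of Marstrand's theorem: if $D(K)>m\in\N$, then $\pi_VK$ has positive $m$-dimensional measure for some $V\in G(n,m)$. Then $D=\hdim$. Indeed, $D\ge\hdim$ by Proposition~\ref{p:lower}. If $0<s<D(K)$ and $m>s$ is an integer, then $D(K\times C_{m-s})>m$. Hence $m\le\hdim(K\times C_{m-s})\le\hdim K+m-s$, so $\hdim K\ge s$.
\end{remark}

\end{document}
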